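\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\toinp}{\overset{\mathbb P}{\longrightarrow}}
\newcommand{\toind}{\overset{\mathrm d}{\longrightarrow}}

\title{On the scaling limit and the depth fluctuations of depth-weighted trees}
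\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the depth-weighted tree DWT($f$), each new vertex chooses its parent with probability proportional to $f$(depth of the parent). We determine the limiting geometry of this tree and the limit law of its depth for every non-decreasing, unbounded and regularly varying $f$. This class contains the polynomial and the slowly growing weights. After an explicit change of scale, the subtree spanned by uniformly chosen vertices converges to the Bolthausen--Sznitman coalescent. The depth is tight around a deterministic sequence, and it is asymptotically a discretised Gumbel variable with an explicit scale and no random shift. Furthermore, for every non-decreasing unbounded $f$ with $f(k+1)/f(k)\to1$, the same coalescent describes the first branches to reach a large depth.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Random tree, Depth, Bolthausen--Sznitman coalescent, Continuous-time branching process

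\noindent{\bf MSC Subject Classifications:} Primary: 60C05, Secondary: 60J80, 60J90.

\section{Introduction}

Trees grown one vertex at a time are among the basic models of evolving networks. The simplest is the random recursive tree, in which parents are chosen uniformly. Its depth is asymptotically $\e\log n$~\cite{Pit94} and is known up to a bounded error~\cite{ABF13}. Leckey, Mitsche and Wormald~\cite{LMW20} proposed to let the attractiveness of a vertex depend on its distance to the root. This creates a feedback: a branch that gets ahead by chance then grows faster than its competitors. The present work describes the effect of this feedback on the shape of the tree.

\begin{definition}[Depth-weighted tree]
Fix a \emph{weight function} $f:\{0,1,\ldots\}\to(0,\infty)$, and write $|v|$ for the distance from a vertex $v$ to the root. The tree $T_1$ consists of the root alone. Given $T_n$, the tree $T_{n+1}$ arises by attaching a new leaf to a vertex $v\in T_n$ selected with probability proportional to $f(|v|)$. We put $d(T_n)=\max_{v\in T_n}|v|$ and $T_\infty=\bigcup_nT_n$.
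\end{definition}

The results on this model that are most relevant here are due to Leckey, Mitsche and Wormald, to Lichev, Linker, Lodewijks and Mitsche, and to Kammerer.

\begin{theorem}[\cite{LMW20,LLLM26,Kam26}]
\leavevmode
\begin{enumerate}
\item[(a)] If $f(k)=(k+1)^\alpha$ with $\alpha\ge0$, then $\E[d(T_n)]=\Theta(\log n)$ \emph{\cite{LMW20}}.
\item[(b)] If $f$ is slowly growing in the sense of \emph{\cite{LLLM26}}, for instance $f(k)=\log(k+2)$, then $d(T_n)/\log n\to\e$ almost surely \emph{\cite{LLLM26}}.
\item[(c)] If $f(k+1)/f(k)\to c$, then with high probability $d(T_n)=\Theta(n)$ when $c>1$, and $d(T_n)=o(n)$ when $c=1$ \emph{\cite{LLLM26}}.
\item[(d)] If $\log f$ is bounded and its Ces\`aro means converge, then almost surely $d(T_n)/\log n\to\e$, and all but $o(n)$ vertices have depth $(1+o(1))\log n$ \emph{\cite{Kam26}}.
\end{enumerate}
\end{theorem}

Kammerer also obtains the profile of the tree in case~(d). As directions for further work, he names polynomial weights, the lower order terms of the depth, and the distance between two typical vertices. We take up all three for unbounded weights.

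\subsection{Our results}

Throughout, $V_1,V_2,\ldots$ are independent uniform vertices of $T_n$, and $v\wedge v'$ is the deepest common ancestor of $v$ and $v'$. We denote by $B_{p,q}$ the time at which $p$ and $q$ merge in the Bolthausen--Sznitman coalescent, which is recalled in Section~\ref{sec:BS}. Each $B_{p,q}$ is a standard exponential variable.

\subsection*{Regularly varying weight functions}
Our main results concern non-decreasing unbounded functions $f$ for which there is $\alpha\ge0$ with
\begin{equation}\tag{RV}\label{RV}
\lim_{k\to\infty}\frac{f(\lfloor xk\rfloor)}{f(k)}=x^\alpha\qquad\text{for all }x>0.
\end{equation}
This covers case (a) with $\alpha>0$ and all of case (b). With the convention $\e^{-1/0}=0$, define
\[
c_\alpha=\frac1{1-\alpha+\alpha\e^{-1/\alpha}},\qquad
\gamma_\alpha=\big(\e\,c_\alpha^{-\alpha}\big)^{1/(1-\alpha)}\quad(\alpha\ne1),\qquad \gamma_1=\e^{\e-1}.
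\]
The first theorem is the scaling limit of the tree.

\begin{theorem}\label{thm:geo}
Assume \eqref{RV} and set $\theta_n=f(\lfloor c_\alpha\log n\rfloor)$. Then $|V_1|/\log n\toinp c_\alpha$ and, for every $\ell\ge2$,
\begin{equation}\label{eq:BS}
\bigg(\log\frac{\theta_n}{f(|V_p\wedge V_q|)}\bigg)_{p<q\le\ell}\toind(1+B_{p,q})_{p<q\le\ell}.
\end{equation}
In particular, for $\alpha>0$, the graph distances satisfy
\[
\bigg(\frac{\operatorname{dist}(V_p,V_q)}{\log n}\bigg)_{p<q\le\ell}\toind\Big(2c_\alpha\big(1-\e^{-(1+B_{p,q})/\alpha}\big)\Big)_{p<q\le\ell}.
\]
\end{theorem}

\begin{remark}
For $f(k)=k+1$, the ratio $\operatorname{dist}(V_1,V_2)/\log n$ is asymptotically uniform on $[2\e-2,2\e]$. For $f(k)=\log(k+2)$, the ratio $\log|V_1\wedge V_2|/\log\log n$ is asymptotically uniform on $[0,1/\e]$. In the random recursive tree, by contrast, $|V_1\wedge V_2|$ is tight. So even the slowest growth of the weights changes the geometry, although it leaves the first order of the depth intact.
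\end{remark}

The second theorem gives the law of the depth itself, without any rescaling.

\begin{theorem}\label{thm:gumbel}
Assume \eqref{RV}. There is a deterministic sequence $m_n=(1+o(1))\gamma_\alpha\log n$ such that
\[
\sup_{k\in\mathbb N}\Big|\P(d(T_n)<k)-\exp\big(-\e^{-(k-m_n)/\gamma_\alpha}\big)\Big|\longrightarrow0.
\]
\end{theorem}

Thus $d(T_n)-m_n$ is tight, and $d(T_n)$ is close in total variation to $\lfloor m_n+\gamma_\alpha G\rfloor$ for a standard Gumbel variable $G$. The random shift found in the extremes of branching random walks~\cite{Aid13,MZ16} is absent.

\subsection*{Subexponential weight functions}
Most of our arguments only require that
\begin{equation}\tag{SE}\label{SE}
f\text{ is non-decreasing},\qquad f(k)\to\infty,\qquad f(k+1)/f(k)\to1.
\end{equation}
Regular variation implies \eqref{SE}. Beyond that, it serves to compute the constants and to verify the following concentration property:
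\begin{equation}\tag{C}\label{C}
\text{there are deterministic }\theta_n\to\infty\text{ such that }f(|V_1|)/\theta_n\toinp1.
\end{equation}
Let $\zeta_k=\min\{n:d(T_n)\ge k\}$, and define $z_k>0$ by $\E[\e^{-\zeta_k/z_k}]=1/2$.

\begin{theorem}\label{thm:general}
Assume \eqref{SE} and \eqref{C}.
\begin{enumerate}
\item[(i)] The convergence \eqref{eq:BS} holds.
\item[(ii)] As $k\to\infty$, the ratio $\zeta_k/z_k$ converges in distribution to a standard exponential variable, and
\[
\log\frac{z_{k+1}}{z_k}=\frac{\theta_{\lceil z_k\rceil}}{\e f(k)}+o(1).
\]
\end{enumerate}
\end{theorem}

At the top of the tree, condition \eqref{C} is not needed. The next result therefore also applies to all stretched exponential weights, and to the weights $\e^{ck/\log(k+2)}$ singled out in~\cite{LLLM26}.

\begin{theorem}\label{thm:tips}
Assume \eqref{SE}, and let $R_k\to\infty$ satisfy $f(k-R_k)\sim f(k)$. List the vertices of $T_\infty$ on depth $k$ in order of arrival, and delete each one that shares its ancestor on depth $k-R_k$ with an earlier one. For every $\ell\ge2$, at least $\ell$ vertices remain with high probability, and the first $\ell$ of them, $W_1,\ldots,W_\ell$, satisfy
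\[
\bigg(\log\frac{f(k)}{f(|W_p\wedge W_q|)}\bigg)_{p<q\le\ell}\toind(B_{p,q})_{p<q\le\ell}\qquad\text{as }k\to\infty.
\]
\end{theorem}

We do not establish \eqref{C} for stretched exponential weights. For $f(k)=\exp(k^\beta)$, a non-rigorous computation suggests that the depths of typical vertices spread over at least $k^\beta$ levels around their median $k$. The weight changes by a constant factor over about $k^{1-\beta}$ levels, which leads to the following prediction.

\begin{conjecture}
For $f(k)=\exp(k^\beta)$ with $\beta\in(0,1)$, condition \eqref{C} holds if and only if $\beta<1/2$.
\end{conjecture}

We also identify $m_n$ only to first order. The results of~\cite{Mal15,MZ16} suggest the next term.

\begin{question}
For $f(k)=(k+1)^\alpha$ with $\alpha>0$, is $m_n-\gamma_\alpha\log n$ of order $(\log n)^{1/3}$?
\end{question}

\subsection{Outline of the proof ideas}
In the continuous-time embedding of~\cite{LMW20}, the birth times form a branching random walk whose steps shrink with the generation. Extremes of such walks were studied by Mallein~\cite{Mal15} and by Maillard and Zeitouni~\cite{MZ16}. For their Gaussian relative, the continuous random energy model, Bovier and Kurkova~\cite{BK04} described the Gibbs measure through Ruelle's cascades, which encode the coalescent in Theorem~\ref{thm:geo}. This coalescent was also predicted for populations under selection~\cite{BDMM07,DWF13,NH13} and was established for two such models in~\cite{BBS13,Sch17}. The delay by one unit of time in \eqref{eq:BS} also occurs in~\cite{Sch17}. We use no result from these works.

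We mark each vertex with probability about $1/n$ and follow the path from the root to the first marked vertex, called the spine. The distribution function $u_j$ of the time that a vertex on depth $j$ waits for a marked descendant solves a recursion of Fisher--KPP type. The law of the remaining time along the spine has a density $h_j$ with respect to $\dd u_j$, and $h_j$ solves an adjoint recursion.

The core of the proof is a pair of pointwise differential inequalities. They say that $u_j$ grows at exponential rate at least about $\e f(j)$ where it is small, and that $h_j$ decays at rate at most about $\e f(j)$ where it is large. The first is in the spirit of the steepness comparisons of Kolmogorov, Petrovskii and Piskunov~\cite{KPP37} and Bramson~\cite{Bra83}. Since both $h_ju_j'$ and $-h_j'u_j$ are probability densities, both inequalities must be nearly equalities along the spine. This squeeze replaces the barrier estimates of~\cite{Mal15,MZ16} and needs no smoothness of $f$.

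Once the rate is known, the sizes of the subtrees rooted on depth $j$ behave like the jumps of a stable subordinator of index $\e f(j)/\theta_n$. The classical link with Poisson--Dirichlet laws~\cite{PY97} then yields the coalescent. For the depth, we must also show that a subtree which is ahead in size is equally far ahead in depth. We obtain this from an integration by parts reminiscent of the Ghirlanda--Guerra identities~\cite{GG98}.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} introduces the embedding and the spine, and Section~\ref{sec:spine} determines the growth rate along the spine. Theorems~\ref{thm:general} and~\ref{thm:tips} are proved in Section~\ref{sec:SE}, and Theorems~\ref{thm:geo} and~\ref{thm:gumbel} in Section~\ref{sec:RV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and the coalescent}\label{sec:BS}
Assumption \eqref{SE} is in force from now on, and we write
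\[
a_j=\e f(j).
\]
The letter $E$ stands for a standard exponential variable, and $[\ell]=\{1,\ldots,\ell\}$. We write $o_{\P}(x)$ for a term which, divided by $x$, tends to $0$ in probability. Convergence in distribution \emph{given} a $\sigma$-algebra means that the conditional distribution functions converge uniformly, in probability.

The Bolthausen--Sznitman coalescent $(\Pi(t))_{t\ge0}$ is a Markov chain on the partitions of $[\ell]$, started from singletons. When there are $b$ blocks, any given $r\ge2$ of them merge at rate $\int_0^1y^{r-2}(1-y)^{b-r}\dd y$. For $m\in(0,1)$, put $\chi_r=m(1-m)\cdots(r-1-m)$. A $\mathrm{PD}(m)$ partition of $[\ell]$ equals a given partition with block sizes $n_1,\ldots,n_b$ with probability
\begin{equation}\label{eq:PD}
\frac{(b-1)!}{m(\ell-1)!}\prod_{r=1}^b\chi_{n_r}=\int_0^\infty\frac{s^{\ell-1}}{(\ell-1)!}\,\e^{-s^m}\prod_{r=1}^b\chi_{n_r}s^{m-n_r}\,\dd s.
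\end{equation}

\begin{lemma}[\cite{BS98,Pit99}]\label{lem:BS}
If $\Pi(t)$ has $b$ blocks, then $\Pi(t+s)$ is obtained by merging them according to an independent $\mathrm{PD}(\e^{-s})$ partition of $[b]$.
\end{lemma}

\subsection{Continuous embedding}
The root is born at time $0$. From its birth time $\fb(v)$ onwards, each vertex $v$ has children at the points of an independent Poisson process of rate $f(|v|)$. Let $\cT(t)$ be the tree of the vertices born by time $t$, and let $\tau_n$ be the first time it has $n$ vertices. By \cite[Lemma~3.1]{LMW20}, we may take $T_n=\cT(\tau_n)$ for all $n$.

The times $\tau_n$ may have a finite limit $\tau_\infty$, but $\fb(v)$ is defined for all vertices. Each depth receives finitely many vertices in bounded time. Hence the first birth time $\tau_{1,k}$ on depth $k$ satisfies $\tau_{1,k}<\tau_\infty$, and $\zeta_k=|\cT(\tau_{1,k})|$. Let $\cF_j$ be the $\sigma$-algebra generated by the birth times on depths $0,\ldots,j$, and $\cF_\infty$ the one generated by all birth times. Every vertex counts as one of its own descendants.

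\subsection{Markings and the spine}
Fix integers $n\ge1$, $D\ge1$ and $0\le k_-\le D$. The \emph{marking} $(n,k_-,D)$ is given by
\[
\beta_k=0\ \text{ for }k<k_-,\qquad\beta_k=1/n\ \text{ for }k_-\le k<D,\qquad\beta_k=\infty\ \text{ for }k\ge D.
\]
Each vertex $v$ carries an independent copy of $E$, and it is marked if this copy is less than $\beta_{|v|}$. This couples all markings. If $k_-=D$, we speak of the \emph{pure marking on depth $D$} and set $\lambda=\infty$. Otherwise we set $\lambda=f(k_-)$. We also write $p_n=1-\e^{-1/n}$.

Let $X(v)$ be the time from the birth of $v$ to the birth of its first marked descendant. For $|v|=k$, put $u_k(t)=\P(X(v)\le t)$ and $w_k=-\log(1-u_k)$. Both functions vanish for $t<0$, and $u_D=1$ on $[0,\infty)$. As $x$ ranges over the children of $v$, the times $\fb(x)-\fb(v)+X(x)$ form a Poisson process of intensity $f(k)u_{k+1}(t)\dd t$. Hence
\begin{equation}\label{eq:rec}
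w_k(t)=\beta_k+f(k)\int_0^tu_{k+1}(s)\,\dd s\qquad(k<D,\ t\ge0).
\end{equation}
Since $f$ and $\beta$ are non-decreasing, backward induction gives $u_k\le u_{k+1}$.

The \emph{spine} is the path $v_0,\ldots,v_K$ from the root to the first marked vertex. Set $X_j=X(v_j)$ for $j\le K$, and $X_j=0$ for $j>K$. By the Mecke formula, the law of $(X_0,\ldots,X_j)$ on the event $\{K\ge j\}$ is
\begin{equation}\label{eq:joint}
\Big(\prod_{i<j}f(i)\e^{-w_i(x_i)}\dd x_i\Big)\,\dd u_j(x_j),\qquad x_0>\cdots>x_{j-1}>x_j\ge0.
\end{equation}
So $(X_j)$ is a Markov chain absorbed at $0$, with
\begin{equation}\label{eq:kernel}
\P(X_{j+1}\le s\mid X_j=t)=u_{j+1}(s)/u_{j+1}(t)\qquad(0\le s\le t,\ t>0).
\end{equation}
Define $h_0=1$ and
\begin{equation}\label{eq:h}
h_{j+1}(s)=f(j)\int_s^\infty h_j(t)\e^{-w_j(t)}\dd t\qquad(j<D,\ s\ge0).
\end{equation}
These functions are positive, non-increasing and convex. By \eqref{eq:joint}, the law of $X_j$ on $\{K\ge j\}$ is $h_j\,\dd u_j$. Consequently,
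\begin{equation}\label{eq:hu}
h_j(t)u_j(t)\le\int_{[0,t]}h_j\,\dd u_j\le1.
\end{equation}
For $j<k_-$, the variable $X_j$ has density $h_ju_j'$, which also equals $-h_{j+1}'u_{j+1}$ by \eqref{eq:rec} and \eqref{eq:h}.

Finally, for $|v|\le j<k_-$ and for $|v|\le k_-$ respectively, define
\[
\Lambda_j(v,t)=\sum_{x:\,|x|=j}w_j(t-\fb(x)),\qquad\Lambda_\infty(v,t)=\sum_{x:\,\fb(x)\le t}\beta_{|x|},
\]
where $x$ ranges over the descendants of $v$. We omit $v$ when it is the root. In both cases,
\begin{equation}\label{eq:hazard}
\P(\fb(v)+X(v)>t\mid\cF_j)=\e^{-\Lambda_j(v,t)}.
\end{equation}
For $j<k_-$, let $\sigma_j$ be the time with $\Lambda_j(\sigma_j)=1$. Then $\mu_j(v)=\Lambda_j(v,\sigma_j)$ is a probability measure on the vertices of depth $j$. Both $\sigma_j$ and $\mu_j$ are $\cF_j$-measurable.

\section{The growth rate along the spine}\label{sec:spine}

Here the marking and the depth $j$ depend on a parameter that tends to infinity. We call $j$ \emph{admissible} if
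\[
j\to\infty,\qquad k_--j\to\infty,\qquad\limsup a_j/\lambda<1.
\]
When $k_-<D$, the second condition follows from the other two by \eqref{SE}. Any sequence lying between two admissible ones is admissible, so the estimates below are uniform over such ranges.

\begin{proposition}\label{prop:slope}
For admissible $j$, each of the following holds:
\begin{enumerate}
\item[(i)] $u_j(X_j)\toinp0$ and $w_j'(X_j)/(a_jw_j(X_j))\toinp1$;
\item[(ii)] $\sup_th_j(t)u_j(t)\to0$;
\item[(iii)] $\int|h_j'+a_jh_j|\,\dd u_j=o(a_j)$.
\end{enumerate}
\end{proposition}

The proof rests on two inequalities and one identity.

\begin{lemma}\label{lem:u}
For every $\delta\in(0,1)$ there are $C,\kappa>0$ such that, for all markings, all $j<k_-$ and all $0<a\le\min\{(\e-\delta)f(j),\lambda\}$,
\[
au_j\le w_j'\,(1+Cu_j^\kappa)\qquad\text{on }(0,\infty).
\]
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $(\e-\delta)^\kappa<1+\kappa$. Then choose $\eta\in(0,1)$ so small that $C=\e/\eta$ satisfies
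\[
(C+1)(\e-\delta)^\kappa\le C(1+\kappa)(1-\eta).
\]
We prove $au_k\le w_k'(1+Cu_k^\kappa)$ by backward induction on $k\ge j$. If $k_-<D$, we start from $w_{k_-}'=\lambda u_{k_-+1}\ge au_{k_-}$. If $k_-=D$, we start at $k=D-1$, where only the first case below occurs.

Let $j\le k<k_-$ and $t>0$. Put $y=u_{k+1}(t)$, so that $w_k'(t)=f(k)y$. If $y\ge\eta$, then $Cw_k'u_k^\kappa\ge\e f(k)u_k\ge au_k$ at $t$. If $f(k)y\ge au_k(t)$, the claim is clear. In the remaining case, $y<\eta$ and $y<(\e-\delta)u_k(t)$. We use $u_k\le w_k$, the induction hypothesis and $w_{k+1}'=u_{k+1}'/(1-u_{k+1})$ to get
\[
au_k(t)\le f(k)\int_0^tau_{k+1}(s)\,\dd s\le f(k)\int_0^y\frac{1+Cz^\kappa}{1-z}\,\dd z\le f(k)y\bigg(1+\frac{(C+1)y^\kappa}{(1+\kappa)(1-\eta)}\bigg).
\]
The last bracket is at most $1+Cu_k(t)^\kappa$.
\end{proof}

\begin{lemma}\label{lem:h}
For every $\delta\in(0,1]$ there are $C,\kappa>0$ such that, for all markings and all $j\le D$,
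\[
-h_j'\,(1-Ch_j^{-\kappa})\le(\e+\delta)f(j)\,h_j\qquad\text{on }(0,\infty).
\]
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $(\e+\delta)^{-\kappa}<1-\kappa$, and then $C$ with $(C+1)(\e+\delta)^{-\kappa}\le C(1-\kappa)$. Put $a=(\e+\delta)f(j)$. We prove $-h_k'(1-Ch_k^{-\kappa})\le ah_k$ by induction on $k\le j$. The case $k=0$ is trivial.

Fix $s>0$ and put $x=h_k(s)$ and $z=h_{k+1}(s)$. Then $0\le-h_{k+1}'(s)\le f(k)x$, so it suffices to show that $az\ge f(k)x(1-Cz^{-\kappa})$. This is clear if $f(k)x\le az$, so suppose that $x>(\e+\delta)z$. By \eqref{eq:hu}, we have $h_k\e^{-w_k}\ge h_k(1-1/h_k)_+$ and $h_k(\infty)\le1$. Insert the first bound and the induction hypothesis into \eqref{eq:h}, and substitute $y=h_k(t)$. This gives
\begin{align*}
az&\ge f(k)\int_0^x(1-Cy^{-\kappa})_+(1-1/y)_+\,\dd y\\
&\ge f(k)\int_0^x\big(1-(C+1)y^{-\kappa}\big)\dd y=f(k)x\bigg(1-\frac{(C+1)x^{-\kappa}}{1-\kappa}\bigg).
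\end{align*}
The last bracket is at least $1-Cz^{-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $j<k_-$, and let $r_0,\ldots,r_j$ be bounded functions with $r_i(t)=\E[r_{i+1}(X_{i+1})\mid X_i=t]$ for $i<j$. Then
\[
\int(-h_j')\,r_j\,\dd u_j=\sum_{i<j}f(i)\,\E[r_i(X_i)u_{i+1}(X_i)].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $\int_0^tr_{i+1}\dd u_{i+1}=r_i(t)u_{i+1}(t)$. Moreover, $-h_{i+1}'=f(i)h_i\e^{-w_i}$ vanishes at infinity. Integrating by parts,
\[
\int(-h_{i+1}')r_{i+1}\,\dd u_{i+1}=\int(-h_i'+h_iw_i')\e^{-w_i}f(i)u_{i+1}r_i\,\dd t=\int(-h_i'+h_iw_i')r_i\,\dd u_i.
\]
Sum over $i<j$, and use $h_0'=0$ and $w_i'=f(i)u_{i+1}$.
\end{proof}

Set $\pi_i=\E[u_{i+1}(X_i)]$. With $r_i\equiv1$, the lemma gives
\begin{equation}\label{eq:P}
P_j:=\int(-h_j')\,\dd u_j=\sum_{i<j}f(i)\pi_i.
\end{equation}
By Lemma~\ref{lem:h} with $\delta=1$, there is an absolute constant $H$ such that $-h_j'\le3a_jh_j$ wherever $h_j\ge H$. Elsewhere we use $u_j'\le f(j)$ and $\int_{\{h_j<H\}}(-h_j')\dd t\le H$. This yields
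\begin{equation}\label{eq:Pbound}
P_j\le(3+H)a_j.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
\textbf{Step 1: the conclusions hold if $\pi_{j-1}\to0$.} Let $\nu=-h_j'u_j\dd t$ and $\rho=h_ju_j'\dd t$ be the laws of $X_{j-1}$ and $X_j$, and let $\mathfrak m=a_jh_ju_j\dd t$. Fix a small $\eps>0$. By Lemmas~\ref{lem:u} and~\ref{lem:h}, for all sufficiently small $\eta\le\min\{\eps,1/H\}$ we have
\[
\rho\ge(1-\eps)\mathfrak m\quad\text{and}\quad\nu\le(1+\eps)\mathfrak m\qquad\text{on }G=\{u_j\le\eta^2,\ h_j\ge1/\eta\}.
\]
Markov's inequality gives $\nu(u_j>\eta^2)\le\pi_{j-1}/\eta^2\to0$. Also,
\[
\nu(u_j\le\eta^2,\ h_j<1/\eta)\le\eta^2\int_{\{h_j<1/\eta\}}(-h_j')\,\dd t\le\eta.
\]
So eventually $\nu(G)\ge1-2\eps$. Since $\nu$ and $\rho$ are probability measures, it follows that $\mathfrak m(G)=1+O(\eps)$, and that both are within $O(\eps)$ of $\mathfrak m|_G$ in total variation. As $\eps$ is arbitrary, the total variation distance between $\rho$ and $\nu$ tends to $0$. Moreover, at the point $X_j$ and in probability,
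\[
u_j\to0,\qquad h_j\to\infty,\qquad\frac{u_j'}{a_ju_j}\to1,\qquad\frac{-h_j'}{a_jh_j}\to1.
\]
This proves (i). It also proves (ii), because $h_j(t)u_j(t)=\rho[0,t]-\nu[0,t]$.

In (iii), the set $\{h_j\ge H\}$ contributes $o(a_j)$ by bounded convergence under $\rho$. On its complement, the term $a_jh_j$ contributes $a_j\rho(h_j<H)=o(a_j)$. Since $G$ is non-empty, $h_j(0)\ge H$, so convexity gives $-h_j'\le3a_jH$ on $\{h_j<H\}$. Splitting according to whether $u_j\le\eta$, and using $u_j'\le f(j)$ when $u_j>\eta$, we get
\[
\int_{\{h_j<H\}}(-h_j')\,\dd u_j\le3a_jH\eta+f(j)\pi_{j-1}/\eta^2.
\]
As $\eta$ can be arbitrarily small, (iii) follows. In particular, $P_j\sim a_j$.

\medskip
\textbf{Step 2: $\pi_{j-1}\to0$ for every admissible $j$.} Let $R\to\infty$ so slowly that $j\pm R$ are admissible and $f(j+R)\sim f(j-R)$. By \eqref{eq:P} and \eqref{eq:Pbound}, there are $j'\in(j-R,j)$ and $j''\in(j,j+R]$ such that $\pi_{j'-1}$ and $\pi_{j''-1}$ are $O(1/R)$. Step~1 gives $P_{j'}\sim P_{j''}\sim a_j$. Hence $f(j-1)\pi_{j-1}\le P_{j''}-P_{j'}=o(a_j)$.
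\end{proof}

We finish this section by showing that the early generations do not decide whether the spine reaches depth $D$.

\begin{proposition}\label{prop:forget}
If $i$ and $j$ are admissible and $\limsup a_i/a_j<1$, then
\[
\P(K=D\mid\cF_i)-\P(K=D)\toinp0.
\]
\end{proposition}

\begin{proof}
Put $F=\P(K=D)$ and $r_l(t)=\P(K=D\mid X_l=t)$. The kernel \eqref{eq:kernel} is stochastically monotone and $\{K=D\}=\{X_{D-1}>0\}$, so each $r_l$ is non-decreasing. By the branching property, $\P(K=D\mid\cF_i)=\E[r_i(X_i)\mid\cF_i]$. Thus it suffices to show that $\Delta_l:=\E|r_l(X_l)-F|$ tends to $0$ for $l=i$. Note that $\Delta_l$ is non-decreasing in $l$, since $r_l(X_l)$ is a martingale.

We have $\int h_l(r_l-F)\dd u_l=0$. So Proposition~\ref{prop:slope}(iii) gives $\int(-h_l')(r_l-F)\dd u_l=o(a_l)$ for $l\in\{i,j\}$. Applying Lemma~\ref{lem:parts} to the functions $r_l-F$, we obtain
\begin{equation}\label{eq:cov}
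\sum_{l=i}^{j-1}f(l)\Cov\big(r_l(X_l),u_{l+1}(X_l)\big)=o(a_j).
\end{equation}
Fix $l\in[i,j)$ and let $q$ be the median of $X_l$. Abbreviate $r=r_l(X_l)$, $g=u_{l+1}(X_l)$, $g_0=u_{l+1}(q)$ and $g_+=(g-g_0)_+$. Non-decreasing functions of one random variable are positively correlated. We use this first for $r$ and $g-g_+$, and then for $r$ and $g_+$ conditionally on $X_l>q$, to get
\[
\Cov(r,g)\ge\Cov(r,g_+)\ge\big(\E[r\mid X_l>q]-F\big)\E[g_+]=\E|r-r_l(q)|\;\E[g_+]\ge\tfrac12\Delta_l\,\E[g_+].
\]
Since $X_l$ has density $-h_{l+1}'u_{l+1}$, Proposition~\ref{prop:slope}(ii) shows that eventually
\[
\P(X_l>q,\ g\le2g_0)\le2g_0h_{l+1}(q)\le1/4.
\]
Hence $\E[g_+]\ge g_0/4$, and so $\pi_l\le g_0+\E[g_+]\le5\E[g_+]$. The left side of \eqref{eq:cov} is therefore at least $\Delta_i(P_j-P_i)/10$. As $P_j-P_i\sim a_j-a_i$ is of order $a_j$, we conclude that $\Delta_i\to0$.
\end{proof}

\section{Subexponential weight functions}\label{sec:SE}

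\subsection{Exponential growth of the subtrees}
Let $\Lambda(v,\cdot)$ be random non-decreasing functions indexed by the vertices of one depth. We say that $\Lambda$ \emph{grows at rate $a$ around $\sigma$} if $\sum_v\Lambda(v,\sigma)\toinp1$ and, for every $S>0$,
\[
\sup_{|s|\le S}\sum_v\big|\Lambda(v,\sigma+s/a)-\e^s\Lambda(v,\sigma)\big|\toinp0.
\]
This property is preserved when the vertices are grouped by their ancestors on a smaller depth.

\begin{lemma}\label{lem:growth}
For admissible $j$, the family $\Lambda_j$ grows at rate $a_j$ around $\sigma_j$, and $\max_v\mu_j(v)\toinp0$. In particular, $a_j(X_0-\sigma_j)\toind\log E$ given $\cF_j$.
\end{lemma}

\begin{proof}
Given $\cF_j$, the times $\fb(v)+X(v)$ with $|v|=j$ are independent, and their minimum is $X_0$. So \eqref{eq:hazard} gives, for $\phi\ge0$,
\begin{equation}\label{eq:risks}
\E[\phi(X_j)\mid\cF_j]=\int\e^{-\Lambda_j(t)}\sum_{|v|=j}\phi(t-\fb(v))\,\partial_t\Lambda_j(v,t)\,\dd t.
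\end{equation}
Fix $L>\e^S$, and take $\phi=|1-a_jw_j/w_j'|\,\mathbf 1_{\{w_j\le L\}}$. This function is uniformly bounded, by Lemma~\ref{lem:u} and the inequality $w_j\le(1+w_j)u_j$. So $\E[\phi(X_j)]\to0$ by Proposition~\ref{prop:slope}(i). With $t_L$ defined by $\Lambda_j(t_L)=L$, it follows that
\[
\int_{-\infty}^{t_L}\sum_v\big|\partial_t\Lambda_j(v,t)-a_j\Lambda_j(v,t)\big|\,\dd t\toinp0.
\]
Integrating the derivative of $\e^{-a_jt}\Lambda_j(v,t)$ gives the growth estimate for those $|s|\le S$ with $\sigma_j+s/a_j\le t_L$. With high probability this covers all $|s|\le S$, since otherwise $L\le\e^S+o_{\P}(1)$.

If $\mu_j(v)\ge\eta$ for some $v$, then \eqref{eq:risks} gives $\P(w_j(X_j)\ge\eta/2\mid\cF_j)\ge\eta/(2\e)$. So $\max_v\mu_j(v)\toinp0$ by Proposition~\ref{prop:slope}(i). The last claim follows from \eqref{eq:hazard}.
\end{proof}

Next, suppose that \eqref{C} holds, and fix $L\in\mathbb N$. A uniform vertex of $T_n$ is a uniform vertex of $T_{Ln}$ conditioned on an event of probability $1/L$. Hence $\theta_{Ln}\sim\theta_n$. By \eqref{SE} and a diagonal argument, there are depths $k_\pm=k_\pm(n)$ with $f(k_\pm)\sim\theta_n$ such that, for every fixed $L$,
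\begin{equation}\label{eq:window}
\E\big[\#\{x\in T_{Ln}:|x|\notin(k_-,k_+)\}\big]=o(n).
\end{equation}
We call $(n,k_-,n^2)$ the \emph{bulk marking}.

\begin{lemma}\label{lem:bulk}
Assume \eqref{C}. For the bulk marking, the family $(\Lambda_\infty(v,\cdot))_{|v|=k_-}$ grows at rate $\theta_n$ around $\tau_n$. Moreover, $|\cT(\tau_n+s/\theta_n)|/n\toinp\e^s$ locally uniformly in $s$.
\end{lemma}

\begin{proof}
Fix $S$ and an integer $L>\e^S$. For $|v|=k_-$, let $Z_v(t)$ count the descendants of $v$ in $\cT(t)$ with depth in $(k_-,k_+]$. Its intensity $I_v(t)$ is the total weight of the descendants of $v$ in $\cT(t)$ with depth in $[k_-,k_+)$. The martingale $M_v(t)=Z_v(t)-\int_0^tI_v$ vanishes before $\fb(v)$. By the Doob and Cauchy--Schwarz inequalities and \eqref{eq:window},
\[
\E\sum_v\sup_{t\le\tau_{Ln}}|M_v(t)|\le2\Big(\sum_v\P(\fb(v)\le\tau_{Ln})\Big)^{1/2}\Big(\sum_v\E[Z_v(\tau_{Ln})]\Big)^{1/2}=o(n).
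\]
Again by \eqref{eq:window}, uniformly in $t\le\tau_{Ln}$,
\[
\sum_v|I_v(t)-\theta_nZ_v(t)|=o_{\P}(n\theta_n),\qquad\sum_v|Z_v(t)-n\Lambda_\infty(v,t)|=o_{\P}(n),
\]
and $|\cT(t)|=\sum_vZ_v(t)+o_{\P}(n)$. Put $t_0=\tau_n-S/\theta_n$. Uniformly over $t_0\le t\le\min\{\tau_{Ln},\tau_n+S/\theta_n\}$, we obtain
\[
\sum_v\Big|Z_v(t)-Z_v(t_0)-\theta_n\int_{t_0}^tZ_v\Big|=o_{\P}(n).
\]
By Gr\"onwall's inequality, $\sum_v|Z_v(t)-\e^{\theta_n(t-t_0)}Z_v(t_0)|=o_{\P}(n)$ in the same range. Comparing with $t=\tau_n$ proves both claims up to time $\tau_{Ln}$. Since $L>\e^S$, it also shows that $\tau_{Ln}>\tau_n+S/\theta_n$ with high probability.
\end{proof}

In the setting of Lemma~\ref{lem:bulk}, we write $a_\infty=\theta_n$ and $\sigma_\infty=\tau_n$, and we let $\mu_\infty$ be the uniform measure on $T_n$. By \eqref{eq:hazard}, the convergence $a_j(X_0-\sigma_j)\toind\log E$ then also holds for $j=\infty$.

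The last lemma of this subsection gives the local speed of the depth.

\begin{lemma}\label{lem:shift}
Let $k-i\to\infty$ and $f(i)\sim f(k)$. Let $\sigma^{(k)}$ be the time $\sigma_i$ for the pure marking on depth $k$. For every fixed integer $r\ge0$, we have $a_i(\tau_{1,k+r}-\sigma^{(k)})\toind r+\log E$ given $\cF_i$.
\end{lemma}

\begin{proof}
For the pure marking on depth $k+r$, we have $X_0=\tau_{1,k+r}$. By Lemma~\ref{lem:growth} and induction on $r$, it suffices to prove that $a_i(\sigma^{(k+1)}-\sigma^{(k)})\toinp1$.

Let $u,w,\Lambda$ refer to the pure marking on depth $k+1$, and $\widetilde w,\widetilde\Lambda$ to the one on depth $k$. We have $1-\e^{-cy}\le c(1-\e^{-y})$ for $c\ge1$. So backward induction in \eqref{eq:rec} gives
\begin{equation}\label{eq:compare}
\widetilde w_l\le w_{l+1}\le\frac{f(k)}{f(l)}\,\widetilde w_l\qquad(l<k).
\end{equation}
Fix $s$ and put $t=\sigma^{(k+1)}+s/a_i$. The function $w_i$ is convex on $\mathbb R$. Hence the convergence in Lemma~\ref{lem:growth} passes to derivatives, and $\Lambda_i'(t)/a_i\toinp\e^s$. As $w_i'=f(i)u_{i+1}$, this says that
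\[
\sum_{|v|=i}u_{i+1}(t-\fb(v))\toinp\e^{s+1}.
\]
By convexity, each summand is at most $\e\Lambda_i(v,t+1/a_i)$, which is $o_{\P}(1)$ uniformly in $v$. We may thus replace $u_{i+1}$ by $w_{i+1}$, and then by $\widetilde w_i$ using \eqref{eq:compare}. So $\widetilde\Lambda_i(t)\toinp\e^{s+1}$ for every $s$, which proves the claim.
\end{proof}

\subsection{The genealogy}
The next proposition follows a sample backwards from one depth to another.

\begin{proposition}\label{prop:step}
Let $i$ be admissible. Let $j$ be admissible, or let $j=\infty$ in the setting of Lemma~\ref{lem:bulk}. Suppose that $a_i/a_j\to m\in(0,1)$.
\begin{enumerate}
\item[(a)] Sample $\ell$ vertices independently from $\mu_j$. The conditional law of their ancestors on depth $i$, given $\cF_i$, is within $o_{\P}(1)$ in total variation of the following law: draw a $\mathrm{PD}(m)$ partition of $[\ell]$, and give each block an independent vertex with law $\mu_i$.
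\item[(b)] The variable $\e^{a_j(\sigma_i-\sigma_j)}$ converges in distribution to the law with Laplace transform $s\mapsto\e^{-s^m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, $v$ ranges over depth $i$. Put $\xi_v=\Lambda_j(v,\sigma_i)$ and $\Xi=\sum_v\xi_v$. The $\xi_v$ are independent given $\cF_i$. Both $a_i(X_0-\sigma_i)$ and $a_j(X_0-\sigma_j)$ are tight, hence so is $a_j(\sigma_i-\sigma_j)$. Fix $s>0$ and put $t=\sigma_i+(\log s)/a_j$. Since $\Lambda_j$ grows at rate $a_j$, we have $\Xi-\e^{a_j(\sigma_i-\sigma_j)}\toinp0$ and
\begin{equation}\label{eq:xi}
\sum_v\Big|\Lambda_j(v,\sigma_j)-\frac{\xi_v}{\Xi}\Big|\toinp0,\qquad\sum_v|\Lambda_j(v,t)-s\xi_v|\toinp0.
\end{equation}
So in (a) we may sample the ancestors from $(\xi_v/\Xi)_v$.

Let $\phi_v(s)=\E[1-\e^{-s\xi_v}\mid\cF_i]$. We claim that
\begin{equation}\label{eq:phi}
\sum_v|\phi_v(s)-s^m\mu_i(v)|\toinp0.
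\end{equation}
Indeed, $Y=\sum_v|\e^{-s\xi_v}-\e^{-\Lambda_j(v,t)}|$ tends to $0$ in probability by \eqref{eq:xi}. Its summands lie in $[0,1]$ and are independent given $\cF_i$, so $\E[\e^{-Y}\mid\cF_i]\le\exp(-\E[Y\mid\cF_i]/2)$. Hence $\E[Y\mid\cF_i]\toinp0$. By \eqref{eq:hazard}, $\E[\e^{-\Lambda_j(v,t)}\mid\cF_i]=\e^{-\Lambda_i(v,t)}$. By Lemma~\ref{lem:growth}, $\sum_v|1-\e^{-\Lambda_i(v,t)}-s^m\mu_i(v)|\toinp0$. This proves \eqref{eq:phi}.

Since $\max_v\mu_i(v)\toinp0$, we deduce that
\begin{equation}\label{eq:stable}
\E[\e^{-s\Xi}\mid\cF_i]=\prod_v(1-\phi_v(s))\toinp\e^{-s^m},
\end{equation}
which gives (b).

For $r\ge1$, let $\psi_{v,r}(s)=\E[\xi_v^r\e^{-s\xi_v}\mid\cF_i]=(-1)^{r-1}\phi_v^{(r)}(s)$, where $\xi_v=\infty$ contributes $0$. This function is non-increasing. So it lies between the forward and the backward difference quotients of $(-1)^{r-1}\phi_v^{(r-1)}$. By \eqref{eq:phi} and induction on $r$, for every $s>0$,
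\begin{equation}\label{eq:psi}
\sum_v\big|\psi_{v,r}(s)-\chi_rs^{m-r}\mu_i(v)\big|\toinp0.
\end{equation}
Consider an $\ell$-tuple $\mathbf x$ of vertices on depth $i$, with distinct values $x_1,\ldots,x_b$ of multiplicities $n_1,\ldots,n_b$. Write $\Xi^{-\ell}$ as a Gamma integral. The conditional probability $p(\mathbf x)$ of sampling $\mathbf x$ from $(\xi_v/\Xi)_v$ then satisfies
\[
p(\mathbf x)\ge\int_0^\infty\frac{s^{\ell-1}}{(\ell-1)!}\prod_v(1-\phi_v(s))\prod_{r=1}^b\psi_{x_r,n_r}(s)\,\dd s.
\]
Let $q(\mathbf x)$ be the integral in \eqref{eq:PD} multiplied by $\prod_r\mu_i(x_r)$. By \eqref{eq:stable} and \eqref{eq:psi}, $\sum_{\mathbf x}(q(\mathbf x)-p(\mathbf x))_+\toinp0$. Here we use dominated convergence, with the integrands in \eqref{eq:PD} as the dominating functions. Finally, $q$ is the law described in (a), restricted to the event that the blocks receive distinct vertices. The probability of this event tends to $1$, so (a) follows.
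\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Use the bulk marking and fix $0<t_1<\cdots<t_r$. Let $j_h$ be the least depth with $a_{j_h}\ge\e^{-t_h}\theta_n$. These depths are admissible, and $a_{j_h}\sim\e^{-t_h}\theta_n$. Let $\Pi_h$ be the partition of $[\ell]$ according to the ancestors of $V_1,\ldots,V_\ell$ on depth $j_h$.

Apply Proposition~\ref{prop:step}(a) with $(i,j)=(j_1,\infty)$. Then apply it with $(i,j)=(j_2,j_1)$ to the vertices given to the blocks, and so on. By Lemma~\ref{lem:BS}, $(\Pi_h)_{h\le r}$ converges in distribution to $(\Pi(t_h))_{h\le r}$. The indices $p$ and $q$ share a block of $\Pi_h$ exactly when $|V_p\wedge V_q|\ge j_h$, that is, when $\log(\theta_n/f(|V_p\wedge V_q|))\le1+t_h$. As $B_{p,q}>0$ almost surely, this proves \eqref{eq:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tips}]
Use the pure marking on depth $k$, and put $i=k-R_k$. Given $\cF_i$, realise the times $\fb(v)+X(v)$ with $|v|=i$ as the first points of independent Poisson processes with mean functions $\Lambda_i(v,\cdot)$. Label each point by its vertex $v$.

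Cut $[\sigma_i-S/a_i,\sigma_i+S/a_i]$ into intervals of length $\eps/a_i$. For large $S$ and small $\eps$, the first $\ell$ points of the superposition fall into distinct such intervals with probability close to $1$. By Lemma~\ref{lem:growth}, the label of a point in any of these intervals has law within $o_{\P}(1)$ of $\mu_i$. So the first $\ell$ labels are asymptotically independent samples from $\mu_i$, and they are distinct with high probability.

Lemma~\ref{lem:shift} and the bound $\tau_\infty>\tau_{1,k+r}$ give $a_i(\tau_\infty-\sigma_i)\toinp\infty$. Hence, with high probability, the first $\ell$ points precede $\tau_\infty$ and their labels are the ancestors of $W_1,\ldots,W_\ell$. We conclude as in the previous proof, with $i$ in place of $\infty$ and $a_k$ in place of $\theta_n$.
\end{proof}

\subsection{The hitting time of a depth}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
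Let $k\to\infty$, and put $n=\lceil z_k\rceil$, $\theta=\theta_n$ and $k_-=k_-(n)$. Since $\zeta_k>k$, we have $n\to\infty$ and $\E[\e^{-\zeta_k/n}]\to1/2$. By \eqref{eq:window}, $\zeta_{k_-}=o_{\P}(n)$, so eventually $k>k_-$. By Lemma~\ref{lem:bulk} and monotonicity, for every fixed $r\ge0$ and every continuous function $g$ on $[0,\infty]$,
\begin{equation}\label{eq:clock}
g(\zeta_{k+r}/n)-g\big(\e^{\theta(\tau_{1,k+r}-\tau_n)}\big)\toinp0.
\end{equation}
Let $\mathcal B$ be the event that $K=k$ for the marking $(n,k_-,k)$. It says that no vertex born before $\tau_{1,k}$ is marked. So \eqref{eq:window} gives
\begin{equation}\label{eq:B}
\P(\mathcal B\mid\cF_\infty)=\e^{-\zeta_k/n}+o_{\P}(1),
\end{equation}
and $\P(\mathcal B)\to1/2$.

Fix $m\in(0,1)$, and let $j$ be the least depth with $a_j\ge m\theta$. It is admissible for the bulk marking, for the pure marking on depth $k$ and for $(n,k_-,k)$. Let $\sigma$ and $\sigma'$ be the times $\sigma_j$ for the first two of these markings. We have three facts:
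\begin{itemize}
\item by Proposition~\ref{prop:step}(b), the Laplace transform of $\e^{\theta(\sigma-\tau_n)}$ tends to $\e^{-s^m}$;
\item by Lemma~\ref{lem:growth}, $a_j(\tau_{1,k}-\sigma')\toind\log E$ given $\cF_j$;
\item by Proposition~\ref{prop:forget}, $\P(\mathcal B\mid\cF_j)\toinp1/2$.
\end{itemize}
By a diagonal argument, we may let $m\uparrow1$ so slowly that
\[
\theta(\sigma-\tau_n)\toinp0,\qquad\theta(\tau_{1,k}-\sigma')\toind\log E\ \text{ given }\cF_j,\qquad\P(\mathcal B\mid\cF_j)\toinp1/2.
\]
The variable $Y=\e^{\theta(\sigma'-\sigma)}$ is $\cF_j$-measurable. By \eqref{eq:clock} and \eqref{eq:B},
\[
\P(\mathcal B\mid\cF_j)=\E\big[\exp\big(-Y\e^{\theta(\tau_{1,k}-\sigma')}\big)\,\big|\,\cF_j\big]+o_{\P}(1)=\frac1{1+Y}+o_{\P}(1).
\]
Hence $Y\toinp1$ and $\theta(\tau_{1,k}-\sigma)\toind\log E$. By \eqref{eq:clock}, $\zeta_k/z_k\toind E$.

For the second claim, take $i$ as in Lemma~\ref{lem:shift}. As $\theta\sim f(k_-)\le f(k)$, eventually $j\le i$, and $\theta/a_i$ is bounded. By that lemma, the conditional distribution functions of $\tau_{1,k}$ and $\tau_{1,k+1}-1/a_i$ given $\cF_i$ differ by $o_{\P}(1)$, uniformly. Since $\sigma$ is $\cF_i$-measurable, it follows that $\theta(\tau_{1,k+1}-\sigma)-\theta/a_i\toind\log E$. By \eqref{eq:clock}, $\zeta_{k+1}/(n\e^{\theta/a_i})\toind E$. Comparing with $\zeta_{k+1}/z_{k+1}\toind E$ gives $z_{k+1}\sim z_k\e^{\theta/a_k}$.
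\end{proof}

\section{Regularly varying weight functions}\label{sec:RV}

In this section we assume \eqref{RV}, and we put $x_0=\e^{-1/\alpha}$ and $N=c_\alpha\log n$. It remains to prove two first-order estimates.

\begin{proposition}\label{prop:typical}
For the marking $(n,0,n^2)$, we have $K/N\toinp1$.
\end{proposition}

\begin{proposition}\label{prop:first}
Let $y>1$ and $k=\lfloor yN\rfloor$. Then $\zeta_k/n\toinp0$ if $y<\gamma_\alpha/c_\alpha$, and $\zeta_k/n\toinp\infty$ if $y>\gamma_\alpha/c_\alpha$. Moreover, $\gamma_\alpha/c_\alpha>1$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:geo} and~\ref{thm:gumbel} assuming Propositions~\ref{prop:typical} and~\ref{prop:first}]
For the marking $(n,0,n^2)$ and $i\le n$, the $i$-th vertex to be born is the first marked one with probability $p_n(1-p_n)^{i-1}\ge1/(2\e n)$, independently of the tree. So Proposition~\ref{prop:typical} gives $|V_1|/N\toinp1$. Hence \eqref{C} holds with $\theta_n=f(\lfloor N\rfloor)$, and Theorem~\ref{thm:general}(i) gives \eqref{eq:BS}. The formula for the distances follows from \eqref{RV} and $\operatorname{dist}(v,v')=|v|+|v'|-2|v\wedge v'|$.

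The sequence $z_k$ is non-decreasing. So Proposition~\ref{prop:first} and Theorem~\ref{thm:general}(ii) imply that $\log z_k\sim k/\gamma_\alpha$, and then that
\[
\log\frac{z_{k+1}}{z_k}\longrightarrow\frac1\e\Big(\frac{c_\alpha}{\gamma_\alpha}\Big)^\alpha=\frac1{\gamma_\alpha}.
\]
Let $k_n$ be the largest $k$ with $z_k\le n$, and set $m_n=k_n+\gamma_\alpha\log(n/z_{k_n})$. Then $m_n\sim\gamma_\alpha\log n$. When $k-k_n$ is bounded,
\[
\P(d(T_n)<k)=\P(\zeta_k>n)=\e^{-n/z_k}+o(1)=\exp\big(-\e^{-(k-m_n)/\gamma_\alpha}\big)+o(1).
\]
Monotonicity in $k$ makes this estimate uniform.
\end{proof}

\subsection{Three estimates for the spine}

\begin{lemma}\label{lem:rank}
For every $\delta>0$ there is $c>0$ such that, for all large $M$, all markings and all $j\le\min\{M,k_-\}$,
\[
\P\Big(-\log u_j(X_j)\ge\sum_{i<j}\log_+(a_i/\lambda)+\delta M\Big)\le\e^{-cM}.
\]
\end{lemma}

\begin{proof}
Put $Y_i=-\log u_i(X_i)$. Generate the chain \eqref{eq:kernel} by inverting distribution functions. This gives independent copies $E_i$ of $E$ with $Y_0\le E_0$ and $Y_{i+1}\le-\log u_{i+1}(X_i)+E_{i+1}$. Apply Lemma~\ref{lem:u} with $a=\min\{(\e-\delta')f(i),\lambda\}$ for a small $\delta'$. Since $w_i'=f(i)u_{i+1}$, we get
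\[
Y_{i+1}\le Y_i+\log(1+C\e^{-\kappa Y_i})+(E_{i+1}-1)+\log_+(a_i/\lambda)+\delta/4\qquad(i<k_-).
\]
There is a constant $y$ such that the first two terms sum to at most $\max\{Y_i,y\}+\delta/4$. Iterating,
\[
Y_j\le y+E_0+\sum_{i<j}\log_+(a_i/\lambda)+\frac{\delta j}2+\max_{0\le i\le j}\sum_{l=i+1}^j(E_l-1).
\]
Chernoff's bound and a union bound over $i$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:slow}
For every $\eta\in(0,1)$ there is $c>0$ such that, if $k_-=0$, $j<k<D$ and $k-j$ is large, then
\[
\P\big(K=k,\ X_j\le(1-\eta)(k-j)/f(k)\big)\le\e^{-c(k-j)}.
\]
\end{lemma}

\begin{proof}
Let $j+2\le l\le k$. By \eqref{eq:joint}, on $\{K=l\}$ the vector $(X_0,\ldots,X_{l-1})$ has density $p_n\prod_{i<l}f(i)\e^{-w_i(x_i)}$. Delete a coordinate $x_i$ with $j<i<l$, and lower the later indices by one. Since $0\le w_r\le w_{r+1}$, the original density is at most $f(l-1)$ times the density of the new vector on $\{K=l-1\}$. The deleted coordinate ranges over a gap of the new vector, and as $i$ varies these gaps have total length $x_j$. Summing over $i$,
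\[
(l-j-1)\,\P(K=l,\ X_j\le t)\le f(l-1)\,t\;\P(K=l-1,\ X_j\le t).
\]
Take $t=(1-\eta)(k-j)/f(k)$ and iterate $\lfloor\eta(k-j)/4\rfloor$ times, starting from $l=k$. Each step gains a factor of at most $(1-\eta)/(1-\eta/4)<1$.
\end{proof}

\begin{lemma}\label{lem:fast}
For all $x,\delta\in(0,1)$ there is $c>0$ such that the following holds for all markings and all large $k\le D$. Let $j=\lfloor xk\rfloor$, and suppose that $\delta f(k)\le\omega_i\le(\e-\delta)f(i)$ for $j\le i<k$. If $u_k(0)\prod_{i=j}^{k-1}(a_i/\omega_i)\ge\e^{\delta k}$, then
\[
\P\bigg(X_j>\sum_{i=j}^{k-1}\frac1{\omega_i}+\frac{\delta k}{f(k)}\bigg)\le\e^{-ck}.
\]
\end{lemma}

\begin{proof}
Fix a large integer $R$. Choose $y_0>0$ such that $1-\e^{-z}\ge2^{-1/R}z$ for $0\le z\le y_0\e^{R/\delta}$. Consider a block of depths $[i,i+R)\subseteq[j,k)$, and let $\Delta$ be the sum of $1/\omega_l$ over the block. Then $f(i)\Delta\le R/\delta$. Suppose that $u_{i+R}(t)\ge y$ with $y\le y_0$ and $t\ge0$. Induction on $r\le R$ in \eqref{eq:rec} gives
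\[
u_{i+R-r}(t+s)\ge2^{-r/R}\,y\,\frac{(f(i)s)^r}{r!}\qquad(0\le s\le\Delta).
\]
Put $\delta'=\min\{\delta/2,\log(\e/(\e-\delta))\}$. We use Stirling's formula, the inequality of arithmetic and geometric means, and $f(i+R)\sim f(i)$. For large $R$ and then large $k$, they give
\[
u_i(t+\Delta)\ge\frac y2\,\frac{(f(i)\Delta)^R}{R!}\ge y\prod_{l=i}^{i+R-1}\frac{\e^{-\delta'}a_l}{\omega_l}.
\]
Each factor of the last product is at least $1$. Start from $t=0$ and $y=\min\{y_0,u_k(0)\}$ on depth $k$. Proceed block by block down to a depth $j'\in(j,j+R]$, truncating the lower bound at $y_0$ after each block. The omitted factors $a_l/\omega_l$ with $l<j'$ are bounded. So the hypothesis yields $u_{j'}(t_*)\ge y_0$, where $t_*=\sum_{i=j}^{k-1}1/\omega_i$.

Next, $u_i(s+1/f(j))\ge1-\exp(-u_{i+1}(s))$ for $i\ge j$. Hence $u_{j+1}(t_*+R/f(j))$ is bounded away from $0$. Since $f(j)/f(k)\to x^\alpha$, the time $s_*=t_*+\delta k/f(k)$ satisfies $w_j(s_*)\ge c'k$ for some $c'>0$. Finally, by \eqref{eq:hu},
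\[
\P(X_j>s_*)\le h_j(s_*)(1-u_j(s_*))\le\e^{-w_j(s_*)}/u_j(s_*).\qedhere
\]
\end{proof}

\subsection{The typical and the maximal depth}
By dominated convergence,
\begin{equation}\label{eq:entropy}
\frac1k\sum_{i<k}\log_+\frac{a_i}{f(k)}\longrightarrow\int_{x_0}^1\log(\e z^\alpha)\,\dd z=\frac1{c_\alpha}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Fix $\eps\in(0,1)$.

\textbf{Lower bound.} Let $k\le(1-\eps)N$. If $K=k$, then $K=k$ also holds for the marking $(n,k,n^2)$. For that marking, $\lambda=f(k)$, and $u_k(X_k)=p_n\le1/n$ on $\{K=k\}$. By \eqref{eq:entropy}, the sum in Lemma~\ref{lem:rank} is at most $(1-\eps/2)\log n$ for large $n$. That lemma with $M=N$ gives $\P(K=k)\le\e^{-cN}$. Summing over $k$ shows that $K>(1-\eps)N$ with high probability.

\textbf{Upper bound.} For $x>x_0$ close enough to $x_0$, and then for small $\eta>0$, we have
\[
1+3\eta<\e x^\alpha\qquad\text{and}\qquad\int_x^1\log\frac{\e z^\alpha}{1+3\eta}\,\dd z>\frac1{(1+\eps)c_\alpha}.
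\]
Consider any marking $(n,0,D)$ and any $k$ with $(1+\eps)N\le k\le D$. As $u_k(0)\ge1/(2n)$, Lemma~\ref{lem:fast} applies with $\omega_i=(1+3\eta)f(k)$ and a small $\delta$. It gives
\begin{equation}\label{eq:fast}
\P\big(X_{\lfloor xk\rfloor}>(1-\eta)(1-x)k/f(k)\big)\le\e^{-ck}.
\end{equation}
Together with Lemma~\ref{lem:slow}, this shows that $\P(K=k)\le2\e^{-c'k}$ for $(1+\eps)N\le k<D=n^2$. Finally, $K=n^2$ requires the first $n^2$ vertices to be unmarked, which has probability $\e^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
A direct computation shows that $y_*=\gamma_\alpha/c_\alpha$ is the unique solution of
\begin{equation}\label{eq:ystar}
\int_{x_0}^{y_*}\frac{\dd z}{\e z^\alpha}=1-x_0.
\end{equation}
The integrand is less than $1$ for $z>x_0$, so $y_*>1$. We use the marking $(n,0,k)$, for which $\P(K=k)=\E[\e^{-(\zeta_k-1)/n}]$. Times are measured in units of $N/f(\lfloor N\rfloor)$.

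\textbf{Case 1: $y>y_*$.} Take a small $\eps>0$ and $x>x_0$ close to $x_0$. Put $k'=\lceil(1+\eps)N\rceil<k$ and $j=\lfloor xk'\rfloor$. By \eqref{eq:fast} applied to $k'$, with high probability $X_j$ is at most $(1+\eps)^{1-\alpha}(1-x)$ units.

On $\{K=k\}$, the spine coincides with the spine of the pure marking on depth $k$. For the pure marking, put $s_i=\sum_{l=i}^{k-1}1/a_l$. Then $u_i(t)\le\e^{a_i(t-s_i)}$ for all $i\le k$ and $t\in\mathbb R$, as in Kingman's first moment bound~\cite{Kin75}. Indeed, this holds for $i=k$. If it holds for $i+1$, then
\[
u_{i+1}(t)\le\min\{1,\e^{a_{i+1}(t-s_{i+1})}\}\le\e^{a_i(t-s_{i+1})},
\]
and \eqref{eq:rec} gives the bound for $i$. By Lemma~\ref{lem:rank} with $\lambda=\infty$, the pure marking satisfies $-\log u_j(X_j)=o_{\P}(k)$. Hence its $X_j$ is at least $s_j-o_{\P}(k/a_j)$, which amounts to
\[
\int_{(1+\eps)x}^y\frac{\dd z}{\e z^\alpha}-o_{\P}(1)\quad\text{units.}
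\]
By \eqref{eq:ystar}, the two bounds on $X_j$ are incompatible for small $\eps$ and $x$ close to $x_0$. So $\P(K=k)\to0$, that is, $\zeta_k/n\toinp\infty$.

\textbf{Case 2: $1<y<y_*$.} Take $x\in(x_0,1)$ close to $x_0$ and a small $\eta>0$, and put $j=\lfloor xk/y\rfloor$. Apply Lemma~\ref{lem:fast} with $\omega_i=(\e-\eta)f(i)$ and $u_k(0)=1$. With high probability, $X_j$ is at most
\[
\int_x^y\frac{\dd z}{(\e-\eta)z^\alpha}+\eta\quad\text{units.}
\]
On $\{K<k\}$, the spine coincides with the spine of the marking $(n,0,n^2)$. For that marking, Proposition~\ref{prop:typical}, Lemma~\ref{lem:slow} and a union bound over the values of $K$ show that, with high probability, $X_j$ is at least $1-x-\eta$ units. By \eqref{eq:ystar}, the two bounds are incompatible for small $\eta$ and $x$ close to $x_0$. So $\P(K=k)\to1$, that is, $\zeta_k/n\toinp0$.
\end{proof}

\begin{thebibliography}{99}

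\bibitem{ABF13} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.}, 23:283--307, 2013.

\bibitem{Aid13} E.~A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.}, 41:1362--1426, 2013.

\bibitem{BBS13} J.~Berestycki, N.~Berestycki, and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.}, 41:527--618, 2013.

\bibitem{BS98} E.~Bolthausen and A.-S.~Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.}, 197:247--276, 1998.

\bibitem{BK04} A.~Bovier and I.~Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:481--495, 2004.

\bibitem{Bra83} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44(285), 1983.

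\bibitem{BDMM07} \'E.~Brunet, B.~Derrida, A.~H. Mueller, and S.~Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E}, 76:041104, 2007.

\bibitem{DWF13} M.~M. Desai, A.~M. Walczak, and D.~S. Fisher. Genetic diversity and the structure of genealogies in rapidly adapting populations. \emph{Genetics}, 193:565--585, 2013.

\bibitem{GG98} S.~Ghirlanda and F.~Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A}, 31:9149--9155, 1998.

\bibitem{Kam26} E.~Kammerer. Depth profile of depth-weighted trees with bounded weights. arXiv:2607.05366, 2026.

\bibitem{Kin75} J.~F.~C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.}, 3:790--801, 1975.

\bibitem{KPP37} A.~Kolmogorov, I.~Petrovskii, and N.~Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A}, 1:1--25, 1937.

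\bibitem{LMW20} K.~Leckey, D.~Mitsche, and N.~Wormald. The height of depth-weighted random recursive trees. \emph{Random Structures \& Algorithms}, 56:851--866, 2020.

\bibitem{LLLM26} L.~Lichev, A.~Linker, B.~Lodewijks, and D.~Mitsche. On the depth of depth-weighted trees. arXiv:2602.15709, 2026.

\bibitem{MZ16} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 52:1144--1160, 2016.

\bibitem{Mal15} B.~Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.}, 125:3958--4019, 2015.

\bibitem{NH13} R.~A. Neher and O.~Hallatschek. Genealogies of rapidly adapting populations. \emph{Proc. Natl. Acad. Sci. USA}, 110:437--442, 2013.

\bibitem{Pit99} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.}, 27:1870--1902, 1999.

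\bibitem{PY97} J.~Pitman and M.~Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.}, 25:855--900, 1997.

\bibitem{Pit94} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures \& Algorithms}, 5:337--347, 1994.

\bibitem{Sch17} J.~Schweinsberg. Rigorous results for a population model with selection II: genealogy of the population. \emph{Electron. J. Probab.}, 22, paper 38, 2017.

\end{thebibliography}

\end{document}
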